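\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}

\newcommand{\DynFO}{\textsc{DynFO}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\C}{\mathcal{C}}

\title{Dynamic Complexity under Definable Changes with Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwentick, Vortmeier and Zeume proved that every uniform $\AC^1$ query can be maintained in \DynFO{} under first-order definable changes without parameters. We generalize this theorem to changes whose parameters have a bounded effect in a suitable metric, and we give a second method for parameters with a global effect. Three maintenance results follow.
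(1)~On undirected graphs of bounded degree, reachability and distances can be maintained under \emph{all} first-order definable changes. On acyclic graphs of bounded degree, they can be maintained under all first-order deletions together with single-edge insertions.
(2)~Every context-free language can be maintained under \emph{all} MSO-definable changes. This was known for $\Sigma_1$- and $\Pi_1$-definable changes.
(3)~On graphs of bounded treewidth, every MSO query can be maintained under MSO-definable changes that create boundedly many new adjacencies, and hence under all MSO-definable deletions.
Reachability on unrestricted databases remains open; a positive answer would make every logarithmic-space query maintainable.
\end{abstract}

\section{Introduction}

A dynamic program keeps the answer to a fixed query up to date while a database changes. It may store auxiliary relations, and it has to update them by first-order formulas. The queries that admit such programs form the class \DynFO{} \cite{PI97,DST95}. Most results about this class concern changes of one tuple at a time.

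Schwentick, Vortmeier and Zeume \cite{SVZ17} studied changes that are themselves given by formulas, as SQL updates are. Such a change may take elements as parameters and may rewrite the whole database in one step. They obtained three kinds of positive results:
\begin{itemize}
\item all uniform $\AC^1$ queries can be maintained under first-order changes \emph{without parameters};
\item reachability can be maintained under single-edge changes and definable \emph{insertions}, first-order ones for undirected graphs and quantifier-free ones for acyclic graphs;
\item context-free languages can be maintained under \emph{existential} (and, dually, universal) changes.
\end{itemize}
They asked how far reachability can be maintained under definable deletions, and they suggested that full first-order changes might be hard even for regular languages.

The first result is proved by prefetching. Without parameters there are only polynomially many ways in which the next $O(\log n)$ steps can go, so a program can prepare for all of them. With parameters there are $n^{\Theta(\log n)}$ ways. We show that polynomially many prepared cases often still suffice, because the actual future is either close to one of them or can be assembled from parts of them.

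\subparagraph*{Contributions}
In Section~\ref{sec:predict} we generalize the $\AC^1$ theorem. Suppose that every change is close, in some metric, to one of finitely many parameter-free changes that stretch distances by at most a constant factor. Then we can maintain every $\AC^1$ query whose auxiliary data can be moved over distance $s$ in parallel time $O(\log s)$ (Theorem~\ref{thm:predict}). For the discrete metric this is exactly the theorem of \cite{SVZ17}.

In Section~\ref{sec:reach} we apply this with the Hamming metric. On databases of bounded degree, undirected reachability is in \DynFO{} under all first-order changes, with parameters and without any initialization. For acyclic graphs of bounded degree we can handle all first-order deletions (Theorem~\ref{thm:reach}). This answers the question about deletions for bounded degree. The result is incomparable with the insertion theorems of \cite{SVZ17}, which need no degree bound.

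In Section~\ref{sec:lang} we remove the restriction on quantifiers for formal languages altogether: context-free languages can be maintained under all changes definable in monadic second-order logic, MSO (Theorem~\ref{thm:cfl}). In Section~\ref{sec:tw} the same method yields MSO queries, directed reachability among them, under MSO-definable deletions on graphs of bounded treewidth and arbitrary degree (Theorem~\ref{thm:tw}).

We do not settle reachability under first-order changes on all databases. Section~\ref{sec:barrier} explains what a positive answer would imply.

\subparagraph*{Related work}
The results of \cite{SVZ17} are developed further in its journal version and in Vortmeier's thesis \cite{Vor19}. The prefetching technique goes back to \cite{ZS14}. Datta et al.\ \cite{DMSVZ19} introduced the ``muddling'' strategy of periodic recomputation and used it to maintain MSO queries on graphs of bounded treewidth under single-tuple changes. Theorem~\ref{thm:tw} extends that result to definable changes; see \cite{BJM17} for the case of a fixed decomposition.

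Another line of work bounds the size of a change instead of its definition. Undirected reachability \cite{DKMTVZ20} and regular languages \cite{TVZ23} can be maintained under arbitrary changes of polylogarithmic size, and for reachability no larger size is possible \cite{DKMTVZ20}. The changes in this paper may affect linearly many tuples. Updates of small non-constant depth are studied in \cite{DKMTVZ24}, from which we take the idea of ``safe'' shortest paths. To the best of our knowledge, none of Theorems~\ref{thm:reach}, \ref{thm:cfl} and~\ref{thm:tw} was known, not even for first-order changes.

\section{Preliminaries}\label{sec:prelim}

A \emph{database} consists of a domain of $n$ elements and relations of positive arity over a fixed finite schema. Its \emph{Gaifman graph} joins two distinct elements if they occur in a common tuple. Degree, treewidth, distance between elements and connected components refer to this graph. The \emph{Hamming distance} of two databases over the same domain is the number of tuples on which their relations differ.

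The \emph{$r$-neighbourhood} $N_r(\bar x)$ is the substructure induced by the elements at distance at most $r$ from $\bar x$, with $\bar x$ distinguished. The \emph{rank-$r$ type} of a structure with constants is the set of MSO sentences of quantifier rank at most $r$ that it satisfies. Over a fixed schema there are finitely many such types, and each is defined by a sentence of rank $r$. To \emph{glue} structures, one takes their disjoint union and identifies specified constants. We use three standard facts.
\begin{description}
\item[Locality {\cite[Chapter 4]{Lib04}}.] For each first-order formula there is an $r$ such that, within any one database, the formula does not distinguish tuples with isomorphic $r$-neighbourhoods.
\item[Composition \cite{Mak04}.] The rank-$r$ type of a glued structure, with any of the constants retained, is determined by the rank-$r$ types of the parts and the pattern of identifications.
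\item[Decomposition {\cite[Lemma 3.1]{EJT10}}.] For fixed $k$, a binary tree decomposition of width at most $4k+3$ and depth $O(\log n)$ can be computed in logarithmic space for every graph of treewidth at most $k$.
\end{description}

By $\FO(\BIT)$ we mean first-order logic over the domain $\{0,\dots,n-1\}$ with its order and the $\BIT$ predicate. This logic defines addition and multiplication \cite{Imm99}. A word of length $O(\log n)$ over a fixed alphabet is coded by a tuple of elements, so $\FO(\BIT)$ can quantify over such words, read their letters, and form factors and concatenations.

A \emph{round} replaces a fixed collection of relations by relations defined from them with fixed $\FO(\BIT)$ formulas. Uniform $\AC^1$, which contains logarithmic space, consists of the queries computable in $O(\log n)$ rounds \cite[Theorem 5.22]{Imm99}. Logarithms are to base $2$.

\section{Dynamic Programs with Definable Changes}\label{sec:frame}

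We use the framework of \cite{SVZ17}.

\subparagraph*{Change operations}
A \emph{replacement query} $\rho$ has a tuple $\bar p$ of parameters and a formula $\mu_R(\bar p;\bar x)$ for each input relation $R$. A \emph{change} $\delta=\rho(\bar a)$ turns a database $D$ into the database $\delta(D)$ in which each $R$ is $\{\bar b : D\models\mu_R(\bar a;\bar b)\}$. The formulas see only the input database. We call $\rho$ first-order or MSO-definable if its formulas are, and a \emph{deletion} if it never adds a tuple. Inserting or deleting a single tuple is a special case.

\begin{example}
On undirected graphs, consider the formula stating that $x$ and $y$ are at distance exactly two, or that $x\neq y$ and $\{x,y\}=\{p_1,p_2\}$. Applied to a long path, it deletes every old edge, except possibly one, creates two new paths, and adds an edge between the parameters.
\end{example}

\subparagraph*{Dynamic programs}
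A dynamic program has auxiliary relations and, for each of them and each $\rho$ in a finite set $\Delta$, a first-order update formula. The formula sees the parameters, the old input and the old auxiliary relations. Update formulas are first-order also when $\Delta$ is MSO-definable.

The program \emph{maintains} $(q,\Delta)$ on a class $\C$ if a designated relation equals the result of $q$ after every non-empty change sequence that starts at the empty database and stays in $\C$. Our classes always contain the empty databases. If the auxiliary relations start empty, then $(q,\Delta)$ is in \DynFO{} on $\C$. If they start with a content computed from $n$ in polynomial time, we add the words \emph{with suitable initialization}, as in \cite{SVZ17}. This content always includes an order and $\BIT$.

A program with $\BIT$ can perform any constant number of rounds in one step. By adding arguments to its relations, it can run polynomially many computations side by side. Domains below a fixed size can be handled by explicit formulas, so we assume that $n$ is large.

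The next lemma is the muddling lemma of \cite{DMSVZ19}, in the form we need for definable changes.

\begin{lemma}\label{lem:muddle}
Suppose that from every $D\in\C$ one can compute relations in $O(\log n)$ rounds such that $\FO(\BIT)$ formulas, given only these relations and the successive changes, can update them and answer $q$ for $\lceil\log n\rceil$ changes. Then $(q,\Delta)$ is in \DynFO{} on $\C$ with suitable initialization.
\end{lemma}
\begin{proof}
Let $h=\lfloor(\log n)/2\rfloor$. At each time $t$, start a thread on the current database. The thread records all incoming changes. It spends $h$ steps on computing the relations, and in each of the next $h$ steps it processes two recorded changes. At time $t+2h$ it has caught up, delivers the answer and ends. For the first $2h$ steps, the initialization provides the relations for the empty database.
\end{proof}

\section{Almost Parameter-free Changes}\label{sec:predict}

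In this section $\C$ is a class of databases and $\dist$ is a metric on the members of $\C$ over each domain. We need one condition on the query and one on the changes.

\begin{definition}
A query $q$ is \emph{repairable} if every $D\in\C$ has one or more \emph{certificates}, which are tuples of relations over its domain, such that the following hold.
\begin{description}
\item[(R1)] $q(D)$ is $\FO(\BIT)$-definable from $D$ and any certificate of $D$.
\item[(R2)] A certificate can be computed from $D$ in $O(\log n)$ rounds.
\item[(R3)] Given $D$, a certificate of $D$, a database $D'\in\C$ and a positive integer $j=O(\log n)$ with $\dist(D,D')\le 2^j$, a certificate of $D'$ can be computed in $O(j)$ rounds.
\end{description}
A set $\Delta$ of replacement queries is \emph{predictable} if there are a constant $c\ge2$ and a finite set $\Lambda$ of parameter-free $\FO(\BIT)$ replacement queries that map $\C$ to $\C$, such that the following hold.
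\begin{description}
\item[(P1)] $\dist(\lambda(D),\lambda(D'))\le c\cdot\dist(D,D')$ for all $\lambda\in\Lambda$ and $D,D'\in\C$.
\item[(P2)] Whenever $D,\delta(D)\in\C$ for a change $\delta$ from $\Delta$, fixed $\FO(\BIT)$ formulas select from $D$ and $\delta$ some $\lambda\in\Lambda$ with $\dist(\delta(D),\lambda(D))\le c$.
\end{description}
\end{definition}

\begin{theorem}\label{thm:predict}
Let $q$ be repairable and let $\Delta$ be a finite predictable set of first-order replacement queries. Then $(q,\Delta)$ is in \DynFO{} on $\C$ with suitable initialization.
\end{theorem}

To recover the $\AC^1$ theorem of \cite{SVZ17}, let any two distinct ordered databases have distance $n$. A parameter-free $\Delta$ is then predictable with $\Lambda=\Delta$. Every $\AC^1$ query is repairable with $q(D)$ as certificate: if $2^j<n$ then $D'=D$, and otherwise there is time to recompute.

In general, a prediction made $m$ steps ahead is wrong by up to $c^{O(m)}$. For $m=\log n$, this error is far too large to be repaired in the last step. However, it can be repaired in $O(m)$ rounds, and so in $m/2$ steps. We therefore replace the prediction by one made $m/2$ steps ahead, then by one made $m/4$ steps ahead, and so on. Levels of geometrically growing size are familiar from dynamic data structures \cite{BS80}. The top level alone is the prefetching argument of \cite{SVZ17}.

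\begin{lemma}\label{lem:track}
Let $q$ be repairable and let $\Lambda$ satisfy (P1). There is a program that needs no initialization other than the order and $\BIT$, and has the following property. Suppose that it is given a database $D_t\in\C$ in each step $t\ge0$, and for $t\ge1$ also some $\lambda_t\in\Lambda$ with $\dist(D_t,\lambda_t(D_{t-1}))\le c$. Then it outputs $q(D_t)$ in every step $t\ge4\log n$.
\end{lemma}
\begin{proof}
For a word $\beta\in\Lambda^*$, write $D\beta$ for the result of applying its letters to $D$ from left to right. By (P1), the triangle inequality and induction on $m$,
\[
\dist(D_{t-m}\lambda_{t-m+1}\cdots\lambda_t,\;D_t)\le c+c^2+\dots+c^m\le c^{m+1}.
\]
Applying (P1) again gives, for every $\beta\in\Lambda^*$,
\begin{equation}\label{eq:error}
\dist(D_{t-m}\lambda_{t-m+1}\cdots\lambda_t\,\beta,\;D_t\beta)\le c^{m+|\beta|+1}.
\end{equation}

Let $g$ be least with $2^g\ge\log n$. For every time $t$ and every level $i\in\{0,\dots,g\}$, the program runs a job $J(i,t)$ during the steps $t+1,\dots,t+2^i$. Put $m=2^{i+1}$. The task of the job is to compute, for each $\beta\in\Lambda^m$, the database $D_t\beta$ and a certificate for it.

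The databases $D_t\beta$ are computed in $m$ rounds. On level $g$, the certificates are computed by (R2) in $O(\log n)=O(2^g)$ rounds.

On a level $i<g$, the job uses the output of $J(i+1,t-m)$, which finishes in step $t$. The word $\lambda_{t-m+1}\cdots\lambda_t\beta$ has length $2m=2^{i+2}$. Hence that output contains a certificate for $D_{t-m}\lambda_{t-m+1}\cdots\lambda_t\beta$. By \eqref{eq:error}, this database is within distance $c^{2m+1}$ of $D_t\beta$. So (R3) yields a certificate for $D_t\beta$ in $O(m)$ rounds.

Thus every job of level $i$ needs $O(2^i)$ rounds, with a constant independent of $i$. It can therefore be carried out with a fixed number of rounds per step.

In step $t$, the program takes the certificate for $D_{t-2}\lambda_{t-1}\lambda_t$ from $J(0,t-2)$, which finished in step $t-1$. This database is within distance $c^3$ of $D_t$. Constantly many rounds, by (R3) and (R1), produce $q(D_t)$.

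At any time $O(\log n)$ jobs are running, and they are addressed by level and age. Each treats at most $|\Lambda|^{4\log n}=n^{O(1)}$ words. The last $2^g$ letters $\lambda_t$ are stored as one word. So all data fit into relations of fixed arity.

By downward induction on $i$, the job $J(i,t)$ is correct whenever $t\ge2^{g+1}-2^{i+1}$. Hence the output is correct for $t\ge2^{g+1}$, and $2^{g+1}<4\log n$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:predict}}
Add the identity to $\Lambda$. The initialization runs the program of Lemma~\ref{lem:track} for $\lceil4\log n\rceil$ steps on the empty database, with the identity as $\lambda_t$. Afterwards $D_t$ is first-order definable from the old input and the change, and (P2) supplies $\lambda_t$.
\end{proofof}

\section{Reachability and First-order Changes}\label{sec:reach}

We now consider unordered databases over any schema that contains a binary relation $E$. Throughout the section, the metric is the Hamming distance.

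\begin{theorem}\label{thm:reach}
Let $d\in\mathbb N$ and let $\Delta$ be a finite set of first-order replacement queries.
\begin{enumerate}
\item[(a)] On databases of degree at most $d$, reachability in the undirected graph underlying $E$ can be maintained in \DynFO{} under $\Delta$.
\item[(b)] Suppose that the number of edges a change from $\Delta$ can insert into $E$ is bounded by a constant. Then, on databases of degree at most $d$ in which $E$ is acyclic, directed reachability can be maintained in \DynFO{} under $\Delta$.
\end{enumerate}
With suitable initialization, both statements also hold for the lengths of shortest paths.
\end{theorem}

Part (b) covers all first-order deletions together with single-edge insertions. The main point of the proof is that, under a degree bound, \emph{every} first-order change is almost parameter-free. One might expect trouble from formulas that connect distant elements. The degree bound on the result allows only constantly many such connections.

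\begin{lemma}\label{lem:local}
Every finite set $\Delta$ of first-order replacement queries is predictable on the databases of degree at most $d$. The formulas required for this use neither order nor $\BIT$, and each $\lambda\in\Lambda$ acts on every connected component separately.
\end{lemma}
\begin{proof}
Let $r$ be a locality radius for all formulas of $\Delta$. We consider only tuples whose length is at most the maximal arity, apart from concatenations with the parameters. Implicit constants depend only on $d$, $\Delta$ and the schema.

Two elements are \emph{close} if their distance is at most $2r+1$. A tuple is \emph{connected} if its entries form a connected graph under closeness. If no entry of $\bar x$ is close to an entry of $\bar y$, then $N_r(\bar x\bar y)$ is the disjoint union of $N_r(\bar x)$ and $N_r(\bar y)$.

The \emph{shape} of $\bar x$ is the isomorphism type of $N_r(\bar x)$. There are finitely many shapes, each is first-order definable, and the shape of a tuple determines whether it is connected. Every element lies in $O(1)$ connected tuples and in $O(1)$ tuples of the database.

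A \emph{local rule} $\lambda$ specifies, for each relation symbol $R$, a set of shapes of connected tuples of the arity of $R$. In the database $\lambda^\circ(D)$, the relation $R$ consists of the tuples that have one of these shapes in $D$. We obtain $\lambda(D)$ from $\lambda^\circ(D)$ by removing all tuples that contain an element of degree greater than $d$. Let $\Lambda$ be the finite set of all local rules. They are first-order, preserve the degree bound, and act on components separately.

\emph{Property (P1).} There is a constant $r'$ such that the tuples of $\lambda(D)$ that contain $x$ are determined by $N_{r'}(x)$ in $D$. If $D$ and $D'$ differ in $s$ tuples, then these neighbourhoods are identical in $D$ and $D'$ for all but $O(s)$ elements $x$. Each exceptional element lies in $O(1)$ tuples of $\lambda(D)$ and of $\lambda(D')$.

\emph{Property (P2).} Let $\delta=\rho(\bar a)$, and let $D$ and $\delta(D)$ have degree at most $d$. Closeness and shapes refer to $D$. Call a tuple \emph{generic} if none of its entries is close to an entry of $\bar a$. Let $\lambda$ specify for $R$ the shapes of those connected generic tuples that belong to $R$ in $\delta(D)$. By locality, $\delta(D)$ and $\lambda^\circ(D)$ agree on all connected generic tuples. Only $O(1)$ elements are close to $\bar a$, so both databases contain only $O(1)$ tuples that are not generic.

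It remains to count the generic tuples $\bar x$ of $\delta(D)$ that are not connected. Let $\bar u$ be the maximal connected subtuple of $\bar x$ that contains its first entry, and let $\bar v$ be the non-empty rest. Let $\bar u'$ be any tuple of the same shape as $\bar u$ with no entry close to $\bar a\bar v$. By locality, replacing $\bar u$ by $\bar u'$ in $\bar x$ gives another tuple of $\delta(D)$. All these tuples contain the entries of $\bar v$. Since $\delta(D)$ has degree at most $d$, there are only $O(1)$ choices of $\bar u'$. Also, only $O(1)$ connected tuples have an entry close to $\bar a\bar v$.

Hence the shape of $\bar u$ is realized only $O(1)$ times in $D$. As there are finitely many shapes, the first entry of $\bar x$ ranges over $O(1)$ elements. So there are $O(1)$ such tuples $\bar x$.

We have shown that $\delta(D)$ and $\lambda^\circ(D)$ have distance $O(1)$. An element of degree greater than $d$ in $\lambda^\circ(D)$ must occur in one of the differing tuples. Therefore passing to $\lambda(D)$ removes only $O(1)$ tuples, and $\dist(\delta(D),\lambda(D))\le c$ for a constant $c$. This inequality is a first-order statement, so the first rule that satisfies it can be selected.
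\end{proof}

By Theorem~\ref{thm:predict}, \emph{every} query that is repairable on databases of degree at most $d$ can thus be maintained on them under all first-order changes, with suitable initialization. The next lemma shows that shortest paths are repairable. Its idea is due to Datta et al.\ \cite{DKMTVZ24}, who use it for changes of polylogarithmic size. We include a short proof with a crude bound.

\begin{lemma}\label{lem:repair}
The lengths of shortest paths, and hence reachability, are repairable both for undirected graphs and for directed acyclic graphs.
\end{lemma}
\begin{proof}
The certificate of $G$ is the table of all shortest-path lengths $d_G(x,y)$. Repeated $(\min,+)$-squaring computes it in $O(\log n)$ rounds.

Let $G'$ differ from $G$ in at most $s=2^j$ edges, and let $F$ be the set of deleted edges. A pair $(x,y)$ with $d_G(x,y)<\infty$ is \emph{safe} if no shortest path from $x$ to $y$ in $G$ uses an edge of $F$. Safety is $\FO(\BIT)$-definable from the table, and safe pairs satisfy $d_{G-F}(x,y)=d_G(x,y)$.

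Let $P$ be a shortest path in $G-F$. We cut it greedily into consecutive segments. A segment that starts at $x_i$ ends at the first node $y_i$ for which $(x_i,y_i)$ is not safe, and a possibly remaining last part has a safe pair of endpoints. Each segment consists of a safe pair followed by one edge. Let $l_i$ be its length, and choose a shortest path $Q_i$ from $x_i$ to $y_i$ in $G$ that uses an edge of $F$. We claim that there are at most $4s^2$ segments.

Suppose that $G$ is acyclic, and that $Q_i$ and $Q_k$ with $i<k$ both use $(u,v)\in F$. Then $v$ reaches $y_i$, which reaches $x_k$, which reaches $u$. This gives a cycle. So there are at most $s$ segments.

Suppose that $G$ is undirected. Let $u_i$ be the node at which $Q_i$ enters its first edge of $F$, and $v_i$ the node at which it leaves its last one. If $(u_i,v_i)=(u_k,v_k)$ with $i<k$, then the initial and final parts of $Q_i$ and $Q_k$ show that
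\[
d_{G-F}(x_i,x_k)+d_{G-F}(y_i,y_k)\le(l_i-1)+(l_k-1).
\]
But $P$ is a shortest path, so the left-hand side is at least $l_i+l_k$. Hence the pairs $(u_i,v_i)$ are distinct, and the claim follows.

A shortest path in $G'$ consists of at most $s$ inserted edges and at most $s+1$ shortest paths of $G-F$. It is therefore a concatenation of $O(s^3)$ edges of $G'$ and subpaths with safe pairs of endpoints. Give each safe pair the weight $d_G(x,y)$ and each edge of $G'$ the weight $1$, taking the minimum if both apply. No weight is smaller than the corresponding value of $d_{G'}$. So $O(j)$ rounds of $(\min,+)$-squaring compute $d_{G'}$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:reach}}
With suitable initialization, part (a) follows from Theorem~\ref{thm:predict} and Lemmas~\ref{lem:local} and~\ref{lem:repair}.

For part (b), the predictions must stay acyclic. We modify every local rule so that it intersects its new relation $E$ with the old one. This preserves acyclicity, the degree bound and (P1). It also preserves (P2), with a larger constant, because a change inserts only boundedly many edges. So the same three results apply.

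It remains to remove the initialization for reachability. We combine a symmetry argument from \cite{SVZ17} with the technique of \cite{DKMSZ18} for growing domains.

Let $D_t$ be the input at time $t$, and let $A_t$ be the set of elements used as parameters so far. It grows by at most a constant number $k$ of elements per step. An order and $\BIT$ on $A_t$ can be maintained \cite{Ete98}, so we identify $A_t$ with an initial segment of $\mathbb N$.

Every permutation that fixes $A_t$ pointwise is an automorphism of $D_t$. Call a tuple of $D_t$ \emph{stray} if it contains an element $u\notin A_t$ and an element $v\ne u$. In that case $v$ is adjacent to all other elements outside $A_t$, so there are at most $d+1$ elements outside $A_t$. Hence there are always only $O(1)$ stray tuples. Write $D|A$ for the tuples of $D$ that lie inside $A$. Reachability in $D_t$ is first-order definable from reachability in $D_t|A_t$, since only $O(1)$ edges other than loops are missing.

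Fix a large power of two $N_0$. While $|A_t|\le N_0$, paths have bounded length and a fixed formula answers the query. For each power of two $N>N_0$, a thread is started as soon as $|A_t|\ge N/4$. It is responsible for the answer while $N/2<|A_t|\le N$, and is then discarded. At most three threads exist at a time. The thread works on the domain $\{0,\dots,N-1\}$, coded by pairs from the first $\lceil\sqrt N\rceil$ elements of $A_t$, where $\BIT$ is definable.

The thread runs the program of Lemma~\ref{lem:track} on the databases $D'_t=(D_t|A_t,A_t)$, in which $A_t$ is an additional unary relation. It uses the rules $\lambda'(D,A)=(\lambda(D)|A,A)$, which satisfy (P1) with a larger constant. We check the other hypothesis of that lemma. Let $\lambda$ be the rule selected in step $t$, let $A=A_{t-1}$, and let $D$ be $D_{t-1}$ without its stray tuples. Each of the following is within distance $O(1)$ of the next:
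\[
D_t|A_t,\qquad D_t|A,\qquad \lambda(D_{t-1})|A,\qquad \lambda(D)|A .
\]
Since $A$ is a union of components of $D$, the last one equals $\lambda(D_{t-1}|A)|A$. Thus $\dist(D'_t,\lambda'(D'_{t-1}))=O(1)$.

At least $(N/4-k)/k$ steps pass before the thread becomes responsible. For large $N_0$ this exceeds $4\log N+1$, so its answers are correct by then.
\end{proofof}

\section{Formal Languages and MSO-definable Changes}\label{sec:lang}

As in \cite{GMS12,SVZ17}, a string is a database with an immutable linear order and one unary relation per letter. A position carries at most one letter, and changes are assumed to respect this. Positions without a letter are skipped when the string is read. We write $q_L$ for the membership query of a language $L$.

\begin{theorem}\label{thm:cfl}
Let $L$ be a context-free language and let $\Delta$ be a finite set of MSO-definable replacement queries. Then $(q_L,\Delta)$ is in \DynFO{} with suitable initialization.
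\end{theorem}

Here a parameter can affect every position, so we do not use the Hamming metric. The key observation is that an interval without parameters learns only a constant number of bits about a change. Over $\log n$ steps it therefore has only polynomially many possible futures, and we tabulate all of them.

We treat the absence of a letter as one more letter, and call the enlarged alphabet $\Gamma$. The inverse image of $L$ under erasing this letter is context-free. Fix a grammar in Chomsky normal form for its non-empty words. Add to $\Delta$, for each $a\in\Gamma$, the query that overwrites all positions with $a$.

Let $k$ bound the number of parameters. A \emph{marked word} records at each position its letter and the parameters located there; ordinary words are those without marks. MSO defines only regular languages \cite[Chapter 7]{Lib04}. Hence there are a finite monoid $M$, a morphism $h$ from marked words to $M$, and functions $\mathrm{out}_\rho$ such that $\rho$ writes the letter
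\[
\mathrm{out}_\rho\bigl(h(\text{prefix before }x),\ \text{marked letter at }x,\ h(\text{suffix after }x)\bigr)
\]
at position $x$. We may assume that $h$ is injective on $\Gamma$.

A \emph{context} is an element $\kappa=(\rho,e,f)$ of the finite set $K=\Delta\times M\times M$. It turns a word $u=a_1\cdots a_l$ over $\Gamma$ into the word $u^\kappa$ of the same length whose $i$-th letter is
\[
\mathrm{out}_\rho\bigl(e\,h(a_1\cdots a_{i-1}),\ a_i,\ h(a_{i+1}\cdots a_l)\,f\bigr).
\]
For $\sigma\in K^*$, the word $u^\sigma$ is obtained by applying the contexts in order.

\begin{lemma}\label{lem:split}
Let $m$ be a constant, $u=u_1\cdots u_m$ and $\sigma\in K^j$ with $j=O(\log n)$. There are $\sigma_1,\dots,\sigma_m\in K^j$ with $u^\sigma=u_1^{\sigma_1}\cdots u_m^{\sigma_m}$. They are $\FO(\BIT)$-definable from $\sigma$ and the values $h(u_s^\tau)$ for $s\le m$ and $\tau\in K^{\le j}$.
\end{lemma}
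\begin{proof}
Let $(\rho_i,e_i,f_i)$ be the $i$-th letter of $\sigma$. For all $i$ and $s$ we require
\[
\sigma_s[i]=(\rho_i,\ e_i\,g_{i,1}\cdots g_{i,s-1},\ g_{i,s+1}\cdots g_{i,m}\,f_i),
\qquad\text{where } g_{i,s}=h\bigl(u_s^{\sigma_s[1..i-1]}\bigr).
\]
By induction on $i$, these equations have a unique solution, and the solution satisfies $u^{\sigma[1..i]}=u_1^{\sigma_1[1..i]}\cdots u_m^{\sigma_m[1..i]}$. A formula guesses the $m$ words, which have $O(\log n)$ letters in total, and checks all equations at once.
\end{proof}

Let $w$ be the current word and let $\ell\le\lceil\log n\rceil$. An \emph{atom of horizon $\ell$} is a word $w[I]^\sigma$, named by a possibly empty interval $I$ and a word $\sigma\in K^{\le\ell}$. There are polynomially many names. The \emph{tables of horizon $\ell$} are
\[
H(\alpha)=h(\alpha)
\qquad\text{and}\qquad
T_{X,Y}(\alpha,\beta)\iff X\Rightarrow^*\alpha Y\beta,
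\]
for atoms $\alpha,\beta$ and nonterminals $X,Y$. By Lemma~\ref{lem:split} with $m=3$, every factor of an atom is an atom, and its name is definable from $H$. The letters of an atom are thus definable as well.

The relations $T_{X,Y}$, and the idea behind the next lemma, come from Gelade, Marquardt and Schwentick \cite{GMS12}.

\begin{lemma}\label{lem:concat}
Let $m$ be a constant and let $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ be atoms. The statements
\[
X\Rightarrow^*\alpha_1\cdots\alpha_m\,Y\,\beta_1\cdots\beta_m
\qquad\text{and}\qquad
X\Rightarrow^*\alpha_1\cdots\alpha_m
\]
are $\FO(\BIT)$-definable from $H$ and the entries of the relations $T$ for factors of these atoms.
\end{lemma}
\begin{proof}
Consider a derivation tree, regarding nodes with a rule $Z\to a$ as leaves. Mark the first and the last leaf of each non-empty atom, and the leaf $Y$ if it is present. The paths from the root to the marked leaves form a subtree with $O(m)$ branching nodes. This subtree splits into $O(m)$ unbranched paths. Each starts at the root or at a child of a branching node, and ends at a branching node or a marked leaf.

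The leaves hanging off such a path on the left are consecutive and unmarked. So they spell a factor $\alpha$ of a single atom. Likewise, those on the right spell a factor $\beta$ of a single atom. If the path leads from label $X'$ to label $Y'$, then $T_{X',Y'}(\alpha,\beta)$ holds.

The formula is a disjunction over the finitely many labelled patterns of paths and branching nodes. It guesses the $O(m)$ endpoints of the factors and checks that the factors and marked leaves cover the given word in the correct order. It then checks the table entry of every path and the grammar rule at every branching node and marked terminal leaf. Conversely, any successful guess can be assembled into a derivation.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:cfl}}
We apply Lemma~\ref{lem:muddle}.

\emph{Computing the tables.} Let $\ell=\lceil\log n\rceil$. For intervals of length at most one, $H$ is computed in $\ell$ rounds, by induction on $|\sigma|$. Given $H$ for intervals of length at most $2^i$, Lemma~\ref{lem:split} with $m=2$ gives it for length at most $2^{i+1}$ in one round. For atoms of length at most one, the relations $T$ are given by a finite case distinction. Lemma~\ref{lem:concat} with $m=2$ doubles the admissible length in one round. In total this takes $O(\log n)$ rounds.

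\emph{Processing a change.} Let $w'$ result from $w$ by $\rho(\bar p)$. We define the tables of horizon $\ell-1$ for $w'$ from those of horizon $\ell$ for $w$.

Cut a given interval $I$ into at most $2k+1$ intervals $J$, each of which either is a parameter position or contains none. For each $J$ there is a context $\kappa_J$ with $w'[J]=w[J]^{\kappa_J}$. If $J$ contains no parameter, then $\kappa_J$ consists of $\rho$ and the $h$-values of the marked prefix before $J$ and the marked suffix after $J$. These values are products of boundedly many entries of $H$ and images of marked letters. If $J$ is a parameter position, its new letter is definable in the same way, and $\kappa_J$ overwrites with that letter.

For $|\tau|\le\ell-1$, the word $w'[J]^\tau=w[J]^{\kappa_J\tau}$ is an old atom, so its $h$-value is known. By Lemma~\ref{lem:split}, every new atom $w'[I]^\sigma$ is therefore a definable concatenation of at most $2k+1$ old atoms. Its $h$-value is the product of theirs, and Lemma~\ref{lem:concat} gives the new relations $T$.

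The current word is an atom of every horizon $\ell\ge0$. So Lemma~\ref{lem:concat} decides membership after each of the $\lceil\log n\rceil$ changes.
\end{proofof}

\section{Bounded Treewidth and MSO-definable Changes}\label{sec:tw}

The method of the previous section also applies to graphs, as long as changes rarely connect elements that were not adjacent before.

\begin{theorem}\label{thm:tw}
Let $q$ be an MSO-definable query over a schema of arity at most two, and let $\Delta$ be a finite set of MSO-definable replacement queries. Suppose that no change from $\Delta$ adds more than a constant number $b$ of edges to the Gaifman graph. Then, for every $k$, $(q,\Delta)$ is in \DynFO{} with suitable initialization on the databases of treewidth at most $k$.
\end{theorem}

The hypothesis allows all MSO-definable deletions and single-edge insertions. It also allows arbitrary MSO-definable recolourings of nodes, and relabellings and reversals of existing edges.

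We follow \cite{DMSVZ19} in keeping an old tree decomposition and treating $O(\log n)$ of its bags separately. In their setting the remaining parts of the graph do not change. In ours, every part may be rewritten in every step, and we record its history as a word of contexts.

Let $r$ bound the quantifier ranks of $q$ and $\Delta$, and let $D_0$ be a database of treewidth at most $k$. Compute a binary tree decomposition $\mathcal T$ of depth $O(\log n)$ whose bags have size at most a constant $w$. We make all bags non-empty by adding one fixed element to each. We speak of \emph{nodes} of $\mathcal T$ and of \emph{elements} of the database.

A \emph{segment} is a connected set $Y$ of non-root nodes that has at most one neighbour besides the parent of its top node. It is named by its top node and this \emph{lower neighbour}, if there is one. An element is \emph{inner} for $Y$ if it occurs only in bags of $Y$. The \emph{boundary} of $Y$ is a tuple of length $2w$ that lists, with repetitions, the elements in the bags of the neighbours of $Y$. In $D_0$, inner elements are adjacent only to inner and boundary elements. The \emph{piece} $P_Y$ consists of the inner and boundary elements and of the tuples of $D_0$ that contain an inner element. The boundary is named by constants.

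A \emph{context} $\kappa$ is now a parameter-free replacement query of rank at most $r$ over the schema of pieces. Up to equivalence, the contexts form a finite set $K$. The piece $P^\kappa$ is obtained by applying $\kappa$ to $P$ and keeping only those tuples that contain an inner element and whose entries are equal or adjacent in $P$. For $\sigma\in K^*$ of length at most $\lceil\log n\rceil$, let $H(Y,\sigma)$ be the rank-$r$ type of $P_Y^\sigma$.

To \emph{cut} $Y$ at a node $u\in Y$, we remove $u$. If $Y$ has a lower neighbour, we also remove its lowest common ancestor with $u$. What remains falls into segments $Y_1,\dots,Y_m$ with $m\le5$. The \emph{frame elements} are the boundary elements of $Y$ and the elements in the removed bags, and a \emph{frame} is a structure on them. The piece $P_Y$ is the gluing of a frame and the pieces $P_{Y_s}$.

\begin{lemma}\label{lem:cut}
For every cut and every $\sigma\in K^j$ with $j\le\lceil\log n\rceil$, there are a frame $F$ and words $\sigma_1,\dots,\sigma_m\in K^j$ such that $P_Y^\sigma$ is the gluing of $F$ and the pieces $P_{Y_s}^{\sigma_s}$. They are $\FO(\BIT)$-definable from $D_0$, $\mathcal T$ with its ancestor relation, and the entries $H(Y_s,\cdot)$.
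\end{lemma}
\begin{proof}
Apply one context $\kappa$ to a gluing of a frame and $m$ pieces. By composition, the new frame is determined by $\kappa$, the old frame and the types of the pieces. Now let $\bar x$ be a tuple in one of the pieces. Whether it satisfies a formula of $\kappa$ depends only on the type of that piece with $\bar x$ named, on the frame, and on the types of the other pieces. For a given frame and given other types, this is a rank-$r$ condition within the piece. So $\kappa$ acts on each piece as a context.

Frames have bounded size. Hence a fixed finite function maps $\kappa$, the frame (with the positions of all boundaries in it) and the $m$ types to the new frame and the $m$ contexts. A formula guesses the sequence of $j+1$ frames and the words $\sigma_s$, which are $O(\log n)$ bits in all. It checks the first frame against $D_0$, and checks every transition using $H$ on prefixes of the $\sigma_s$. By induction, exactly one guess passes these checks.
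\end{proof}

\begin{proofof}{Theorem~\ref{thm:tw}}
We apply Lemma~\ref{lem:muddle}, starting from $D_0$. The decomposition and its ancestor relation are computed in logarithmic space. To compute $H$, cut each segment at its top node. The resulting segments have deeper top nodes. So Lemma~\ref{lem:cut} and composition fill the table from the leaves upwards in $O(\log n)$ rounds. The table is never updated.

After $t$ changes, let $D_t$ be the current database. We store:
\begin{itemize}
\item a list $S$ of $O(t+1)$ nodes, including the root, such that every component of $\mathcal T-S$ is a segment;
\item the restriction $F_t$ of $D_t$ to the \emph{special} elements, that is, those in the bags of $S$;
\item a word $\sigma_Y\in K^t$ for each component $Y$ of $\mathcal T-S$.
\end{itemize}
The invariant is that $D_t$ is the gluing of $F_t$ and the pieces $P_Y^{\sigma_Y}$. Initially, $S$ contains only the root.

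\emph{Making an element special.} An element that is not special is inner for one component $Y$. Cut $Y$ at the highest node whose bag contains the element, and append the removed nodes to $S$. Lemma~\ref{lem:cut} provides the new words and the tuples to be added to $F_t$. This is an $\FO(\BIT)$ operation that preserves the invariant.

\emph{Evaluating a formula.} Let $\varphi(\bar x)$ be an MSO formula of rank at most $r$. To evaluate it at $\bar a$, make the entries of $\bar a$ special in a temporary copy of the stored data. Replace each piece by a fixed representative of its type $H(Y,\sigma_Y)$. By composition, applied to one piece at a time, this does not affect the truth of $\varphi(\bar a)$.

There are at most $2|S|$ pieces, so the resulting structure has $O(\log n)$ elements. Each element can be addressed by a position in $S$ and an index of constant size. Set quantifiers thus become quantifiers over words of $O(\log n)$ bits, and $\varphi(\bar a)$ is $\FO(\BIT)$-definable, uniformly in $\bar a$. In particular, $q(D_t)$ is definable. In the same way we can define the type of the gluing with one piece left out and boundedly many special elements named.

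\emph{Processing a change $\rho(\bar p)$.} By evaluating formulas, define $D_t$ and $D_{t+1}$ and find the at most $b$ new edges of the Gaifman graph. Make their endpoints and the parameters special. This adds $O(1)$ nodes to $S$.

Consider a component $Y$. No parameter is inner for $Y$. By composition, the formulas of $\rho(\bar p)$ therefore act on the tuples of its piece like a context $\kappa_Y$. This context is determined by $\rho$ and the type of the rest of $D_t$, with $\bar p$ and the boundary of $Y$ named, so it is definable. No new edge of the Gaifman graph touches an inner element. Hence the tuples of $D_{t+1}$ that contain an inner element of $Y$ are exactly those of $P_Y^{\sigma_Y\kappa_Y}$.

Append $\kappa_Y$ to $\sigma_Y$, for all $Y$ in parallel, and let $F_{t+1}$ be the restriction of $D_{t+1}$ to the special elements. This restores the invariant.
\end{proofof}

\section{Barriers}\label{sec:barrier}

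One would like to drop the degree bound in Theorem~\ref{thm:reach}, and to allow arithmetic in the changes of Theorem~\ref{thm:cfl}. We can neither prove nor refute these extensions. A routine completeness argument shows that proving either would settle a well-known problem about single-tuple changes.

\begin{proposition}
\begin{enumerate}
\item[(a)] Suppose that Theorem~\ref{thm:reach}(a) holds, with suitable initialization, when only $E$ is required to have degree at most three and the other relations are unrestricted. Then every Boolean logarithmic-space query is in \DynFO{} under single-tuple changes with suitable initialization.
\item[(b)] Suppose that Theorem~\ref{thm:cfl} holds for regular languages and $\FO(\BIT)$-definable changes. Then the same conclusion holds for every Boolean query in uniform $\NC^1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Every logarithmic-space query has an $\FO(\BIT)$ reduction to reachability of a sink in a graph of out-degree at most one \cite{Imm99}. In such a graph, directions can be ignored. To obtain degree at most three, use nodes $(u,v)$, join $(u,v)$ to $(u,v+1)$, and join $(u,v)$ to $(v,u)$ if $u$ and $v$ are adjacent.

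Consider a database over a domain of size $n^k$, for suitable $k$, that stores the input, an order, $\BIT$, and the image of the reduction as $E$. The order and $\BIT$ are loaded by single-tuple insertions during the initialization. A single-tuple change of the input is mirrored by one first-order replacement query, which performs that change and redefines $E$. The assumed program can be simulated on $k$-tuples.

(b) Some regular language is complete for uniform $\NC^1$ under $\FO(\BIT)$ reductions \cite{BIS90}. Store the input on one track of a string and its image on a second track, and argue as in (a).
\end{proof}

Both conclusions would cover the query that asks whether an odd number of nodes have an edge to a red node \cite{VZ21}. That query is still not known to be in \DynFO{} \cite{DKTVZ26}, and it has been conjectured not to be.

\section{Conclusion}

Parameters do not rule out prefetching. If their effect is bounded, the errors of a prediction can be repaired on a geometric schedule. If the input has small separators, its parts have few possible futures and can be treated independently. The first approach generalizes the $\AC^1$ theorem of \cite{SVZ17} and handles all first-order changes for undirected reachability under a degree bound. The second handles all MSO-definable changes for context-free languages.

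Several questions remain. Is reachability repairable for all directed graphs? This would extend Theorem~\ref{thm:reach}(a) to directed graphs of bounded degree. Can the bound on new edges be dropped from Theorem~\ref{thm:reach}(b), or from Theorem~\ref{thm:tw} for first-order changes? The arities of our auxiliary relations grow with $\Delta$; is this necessary? Finally, we have no unconditional lower bound for reachability under first-order changes on unrestricted databases.

\end{document}
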